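\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, mathrsfs, amsfonts}

\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Res}{\operatorname{Res}}
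\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Points on Kummer varieties and ranks of twists]{The existence of rational points on Kummer varieties and ranks of quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-zero abelian variety over a number field $k$. Holmes and Pannekoek obtained quadratic twists of $A$ of rank at least $r$ from a weak approximation hypothesis on the Kummer variety of $A^r$. We show that approximation can be dispensed with once Kummer varieties of $2$-coverings are admitted. If the Brauer--Manin obstruction to the \emph{Hasse principle} is the only one on those attached to $A^r$, then infinitely many twists of $A$ have rank at least $r\cdot\rank\End_k(A)$.

When $A(k)$ has a point of order $2$, the ranks of its twists are unbounded as soon as every Kummer variety with one rational point has a Zariski dense set of them. Mazur's conjecture on real density, for Kummer varieties with connected real locus, likewise implies that ranks of elliptic curves over $\Q$ are unbounded.
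\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ranks of quadratic twists}

Let $A$ be an abelian variety of positive dimension over a number field $k$. Each $c\in\HH^1(k,\mu_2)=k^*/k^{*2}$ defines a quadratic twist $A^c$, and we count twists by their classes $c$. Whether the ranks of the groups $A^c(k)$ are bounded is an open problem. For elliptic curves over $\Q$, boundedness is predicted by the heuristic of Park, Poonen, Voight and Wood \cite{ppvw}.

A theorem of Holmes and Pannekoek \cite[Theorem 3]{hp} points in the other direction. If the rational points on a smooth projective model of $A^r/\pm1$ are dense in its Brauer--Manin set, then infinitely many twists of $A$ have rank at least $r$. Their proof uses simultaneous approximation at $r$ carefully chosen finite places. Our purpose is to reach this conclusion, and a stronger one, from hypotheses that only ask for rational points to exist.

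\subsection{Existence and density of rational points}

Let $X$ be a smooth, projective, geometrically integral variety over $k$, with Brauer--Manin set $X(\A_k)^{\Br}$. We consider four properties that $X$ may have.
\begin{itemize}
\item[(W)] The set $X(k)$ is dense in $X(\A_k)^{\Br}$.
\item[(H)] If $X(\A_k)^{\Br}\neq\emptyset$, then $X(k)\neq\emptyset$.
\item[(Z)] If $X(k)\neq\emptyset$, then $X(k)$ is Zariski dense.
\item[(R)] (For $k=\Q$.) If $X(\Q)$ is Zariski dense and $X(\R)$ is connected, then $X(\Q)$ is dense in $X(\R)$.
\end{itemize}
Property (H) says that the Brauer--Manin obstruction to the Hasse principle is the only one. Property (R) is the connected case of Mazur's conjecture \cite{mazur}, where it agrees with the modified conjecture of \cite{ctssd}. If $\Br(X)$ is finite modulo constants, then (W) implies the other three.

For an abelian variety $B$ over $k$, let $\Km(B,0)$ be the quotient by $\pm1$ of the blow-up of $B$ in $B[2]$. The group $B[2]$ acts on it by translations, so we may twist it by a class $\xi\in\HH^1(k,B[2])$. The result, denoted $\Km(B,\xi)$, is the \emph{Kummer variety} of the $2$-covering of $B$ given by $\xi$, as in \cite{hs,sz17}. It is smooth, projective and geometrically simply connected, and its Brauer group is finite modulo constants \cite[Section 2]{sz17}. The hypothesis of Holmes and Pannekoek is (W) for $\Km(A^r,0)$.

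Much of the evidence available for Kummer varieties concerns (H) and (Z) rather than (W). Assuming finiteness of Shafarevich--Tate groups, the Hasse principle has been proved for various families, including some of arbitrary dimension, by Skorobogatov and Swinnerton-Dyer \cite{ssd}, Harpaz and Skorobogatov \cite{hs}, Harpaz \cite{harpaz} and Morgan \cite{morgan}. These proofs usually give Zariski density too. Unconditional cases over $\Q$ are discussed in \cite{cts}. In these works the rational points come from twists in which each factor has rank one.

\subsection{Kummer varieties and unbounded ranks}

Our main result replaces weak approximation by the Hasse principle. We write $e\geq1$ for the rank of $\End_k(A)$.

\begin{theorem}[see Corollary \ref{hasse_cor}]\label{intro_hasse}
Let $A$ be an abelian variety of positive dimension over a number field $k$, and let $r>0$. If $\Km(A^r,\xi)$ satisfies \textup{(H)} for all but finitely many $\xi$, then infinitely many quadratic twists of $A$ have rank at least $er$.
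\end{theorem}

The bound $er$ also holds under the original hypothesis of Holmes and Pannekoek (Remark \ref{recover}). In the presence of a point of order $2$, we need no local-global principle at all.

\begin{theorem}[see Theorems \ref{zariski} and \ref{zariski_general}]\label{intro_zariski}
Let $A$ and $r$ be as above.
\begin{itemize}
\item[(i)] Suppose that $A(k)[2]\neq0$, and that $\Km(A^r\times E\times E',\zeta)$ satisfies \textup{(Z)} for all elliptic curves $E,E'$ over $k$ and all $\zeta$. Then infinitely many quadratic twists of $A$ have rank at least $r$.
\item[(ii)] If \textup{(Z)} holds for all geometrically simply connected varieties of Kodaira dimension $0$ over $k$, then the twists of $A$ have unbounded rank, with no assumption on torsion.
\end{itemize}
\end{theorem}

\begin{theorem}[see Corollary \ref{real_cor}]\label{intro_real}
If all Kummer varieties over $\Q$ satisfy \textup{(R)}, then every elliptic curve over $\Q$ with a rational point of order $2$ has quadratic twists of arbitrarily large rank.
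\end{theorem}

Thus, if the ranks of the curves $dy^2=x^3-x$ over $\Q$ are bounded, then each of (H), (Z) and (R) fails for some Kummer variety over $\Q$. We do not decide whether these ranks are bounded. Nor do we know whether the torsion hypothesis in Theorem \ref{intro_zariski}(i) can be dropped.

Theorem \ref{intro_hasse} rests on an unconditional result, Theorem \ref{unobstructed}: for every $B$ there are Galois-theoretically generic classes $\xi$ for which $\Km(B,\xi)$ has non-empty Brauer--Manin set. Skorobogatov and Zarhin \cite[Corollary 5.2]{sz17} proved non-emptiness for everywhere locally soluble Kummer varieties of products of certain hyperelliptic Jacobians with linearly disjoint $2$-division fields, a condition that excludes powers.

Our proof of that result is closest to Demeio's fibration theorem \cite{demeio}, which is stated for rationally connected fibres. We use his horizontal Brauer group, a specialisation argument going back to Harari \cite{harari}, and the pigeonhole construction of locally cyclic classes of Shafarevich and Neukirch \cite[Chapter IX]{nsw}. Demeio controls a third difference of the Brauer--Manin pairing through R\'edei symbols. We show instead that a fourth difference vanishes, and apply Ramsey theory. Theorems \ref{intro_zariski}(i) and \ref{intro_real} have a different source: the Kummer class of a point of order $2$ moves with the twist, so that a new twist which retains the old classes must have larger rank.

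\section{Rational points on Kummer varieties of $2$-coverings}\label{points}

We write $\Gamma=\Gal(\ol k/k)$, and $\Gamma_L=\Gal(\ol k/L)$ for $k\subset L\subset\ol k$. A bar over a variety denotes base change to $\ol k$. The geometric points of a twist are identified with those of the original variety.

Let $B$ be an abelian variety of positive dimension over $k$. Throughout the paper we put
$$
M=B[2],\qquad X=\Km(B,0),\qquad X_\xi=\Km(B,\xi).
$$
The open subset $(B\setminus M)/\mu_2$ of $X$ is denoted $X^\circ$, and its twist $X_\xi^\circ$. Let $M\times\mu_2$ act on $B$ by $(m,\varepsilon)y=m+\varepsilon y$. A cocycle $\xi\colon\Gamma\to M$ and a character $c\colon\Gamma\to\mu_2$ give a twist $Y_\xi^c$ of $B$. It is a torsor under $B^c=Y_0^c$, and
\begin{equation}\label{twisted_points}
Y_\xi^c(k)=\{y\in B(\ol k): \xi(\sigma)+c(\sigma)\sigma(y)=y\text{ for all }\sigma\in\Gamma\}.
\end{equation}

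Since $B^c[2]=M$, all the Kummer maps $\delta_c\colon B^c(k)\to\HH^1(k,M)$ have the same target. Explicitly, $\delta_c(P)$ is the class of $\sigma\mapsto c(\sigma)\sigma(Q)-Q$, where $2Q=P$. We denote the image of $\delta_c$ by $W_c(B)$, so that
\begin{equation}\label{dimension}
\dim_{\F_2}W_c(B)=\rank B^c(k)+\dim_{\F_2}B(k)[2].
\end{equation}
Finally, we set $C(\xi)=\{c:\xi\in W_c(B)\}$.

\begin{lemma}\label{partition}
The following hold over any field $k$ of characteristic zero.
\begin{itemize}
\item[(i)] We have $Y_\xi^c(k)\neq\emptyset$ if and only if $c\in C(\xi)$.
\item[(ii)] Each point of $X_\xi^\circ(k)$ lifts to $Y_\xi^c(k)$ for exactly one $c$.
\item[(iii)] We have $X_\xi(k)\neq\emptyset$ if and only if $C(\xi)\neq\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
These facts are standard (compare \cite[Section 6]{hs}). If $y$ satisfies \eqref{twisted_points}, then $2y\in B^c(k)$ and $\delta_c(2y)=\xi$. Conversely, if $\delta_c(P)=\xi$, then a suitable half of $P$ satisfies \eqref{twisted_points}. This gives (i). A point of $X_\xi^\circ(k)$ is a pair $\{y,-y\}$ with $y\notin M$ that is stable under the action $y\mapsto\xi(\sigma)+\sigma(y)$, and the action on this pair defines the character in (ii).

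A $k$-point of $X_\xi\setminus X_\xi^\circ$ lies over some $y\in M$ with $\xi(\sigma)=y-\sigma(y)$, and then $C(\xi)$ contains every $c$. Together with (i) and (ii), this proves one direction of (iii). The other follows from the Lang--Nishimura lemma for $Y_\xi^c\dashrightarrow X_\xi$.
\end{proof}

\begin{lemma}\label{moving}
Let $V\subset\HH^1(k,M)$ be a finite subgroup. For all but finitely many $c$, we have $\delta_c(T)\notin V$ for every non-zero $T\in B(k)[2]$. If such a $c$ satisfies $V\subset W_c(B)$, then $\rank B^c(k)\geq\dim V$.
\end{lemma}
\begin{proof}
Let $T\in B(k)[2]$ be non-zero, and let $i_T\colon\mu_2\to M$ send $-1$ to $T$. If $2Q=T$, then $c(\sigma)\sigma(Q)-\sigma(Q)=i_T(c(\sigma))$. Hence
$$
\delta_c(T)=\delta_1(T)+(i_T)_*(c).
$$
The kernel of $(i_T)_*\colon\HH^1(k,\mu_2)\to\HH^1(k,M)$ is a quotient of the finite group $\HH^0(k,M/\langle T\rangle)$. So $c\mapsto\delta_c(T)$ has finite fibres, which is the first claim. For $c$ as in the second claim, $B(k)[2]$ injects into $W_c(B)/V$, and we apply \eqref{dimension}.
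\end{proof}

\section{A criterion for twists of high rank}

If $L\subset\ol k$ contains $k(M)$, then a class $\xi\in\HH^1(k,M)$ restricts to a homomorphism $\Gamma_L\to M$. We call $\xi$ \emph{surjective over $L$} if this homomorphism is onto. The same term will be used for other finite Galois modules.

\begin{proposition}\label{criterion}
Let $B=A^r$, and let $\Sigma\subset\HH^1(k,\mu_2)$ be finite. There is a finite Galois extension $\Omega/k$ containing $k(M)$ with the following property: if $\xi$ is surjective over $\Omega$ and $c\in C(\xi)$, then $c\notin\Sigma$ and $\rank A^c(k)\geq er$.
\end{proposition}
\begin{proof}
Let $K=k(B[2^\infty])$. The compact $2$-adic Lie group $\Gal(K/k(M))$ is topologically finitely generated, so $K$ contains only finitely many quadratic extensions of $k(M)$. Choose $\Omega$ to contain them all, and to kill every class in the finite set $\bigcup_{c\in\Sigma}W_c(B)$.

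Let $\xi$ be surjective over $\Omega$. Then $C(\xi)\cap\Sigma=\emptyset$. Moreover, $\xi$ is surjective over $K$. Otherwise, for some non-zero linear form $\lambda$ on $M$, the quadratic character $\lambda\circ\xi$ of $\Gamma_{k(M)}$ would vanish on $\Gamma_K$, and hence on $\Gamma_\Omega$.

Now suppose that $\xi=\delta_c(P)$. As $\Hom_k(B,A)$ has rank $er$, it is enough to show that the map
$$
\Hom_k(B,A)\to A^c(k),\qquad\phi\mapsto\phi(P)
$$
is injective. Suppose $\phi\neq0$ and $\phi(P)=0$. Let $B'\neq0$ be the quotient of $B$ by the identity component of $\ker\phi$. That component is divisible, so $M\to B'[2]$ is onto. The image $P'$ of $P$ in $B'$ is torsion. Multiplying $P$ by an odd integer does not change $\xi$, so we may assume that $P'$ has $2$-power order. Choose $Q$ with $2Q=P$. Its image $Q'$ in $B'$ is defined over $K$. For $\sigma\in\Gamma_K$, the image of $\xi(\sigma)$ in $B'[2]$ is therefore $(c(\sigma)-1)Q'$, which takes at most two values. Since $\#B'[2]\geq4$, this contradicts surjectivity over $K$.
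\end{proof}

\begin{remark}\label{recover}\upshape
This recovers the theorem of Holmes and Pannekoek, with $er$ in place of $r$. Indeed, their hypothesis gives weak approximation away from finitely many places, so $X(k)$ is not thin \cite[Theorem 3.5.7]{serre}. Multiplication by $2$ makes $(B\setminus B[4])/\mu_2$ a geometrically integral $M$-torsor over $X^\circ$. By \cite[Sections 3.2 and 3.3]{serre}, its fibre over some $k$-point remains irreducible over $\Omega$. The class $\xi$ of that fibre is surjective over $\Omega$, and $X_\xi(k)\neq\emptyset$.
\end{remark}

\section{Brauer groups of twisted Kummer varieties}

We need to treat the Brauer groups of many twists $X_\xi$ at once. Let $N$ be a finite $\Gamma$-module killed by $2$. Suppose that $N$, viewed as a group scheme, acts on a smooth, projective, geometrically integral variety $Z$ over $k$. Put $G_N=N\rtimes\Gamma$, and let
$$
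f\colon[Z/N]\to[\Spec k/N]
$$
be the morphism of quotient stacks. \'Etale sheaves on the target are discrete $G_N$-modules, and $R^qf_*\Gm$ is the module $\HH^q(\ol Z,\Gm)$. We write $\Br$ for $\HH^2(-,\Gm)$. Following \cite[Section 5]{demeio}, we define
$$
\BB(Z,N)=\HH^2(G_N,\tau_{\geq1}Rf_*\Gm).
$$
The truncation triangles give exact sequences
\begin{gather}
\Br([Z/N])\to\BB(Z,N)\stackrel{\partial}{\to}\HH^3(G_N,\ol k^*),\label{seq1}\\
0\to\HH^1(G_N,\Pic\ol Z)\to\BB(Z,N)\to\Br(\ol Z)^{G_N}\stackrel{d}{\to}\HH^2(G_N,\Pic\ol Z).\label{seq2}
\end{gather}
Since $\HH^3(\Gamma,\ol k^*)=0$ for a number field, $\BB(Z,0)=\Br(Z)/\Br_0(Z)$, where $\Br_0(Z)$ is the image of $\Br(k)$.

Both sequences are functorial for equivariant morphisms of pairs $(Z,N)$. They are also functorial for the morphism $Z_\xi\to[Z/N]$ attached to a cocycle $\xi\colon\Gamma\to N$, which lies over the section $s_\xi\colon\Gamma\to G_N$ given by $\sigma\mapsto(\xi(\sigma),\sigma)$. We denote pull-back to the twist $Z_\xi$ by $a\mapsto a_\xi$.

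\begin{proposition}\label{specialisation}
The group $\BB(X,M)$ is finite. There is a finite Galois extension $\Omega_1/k$ containing $k(M)$ such that, whenever $\xi$ is surjective over $\Omega_1$, the map $\BB(X,M)\to\Br(X_\xi)/\Br_0(X_\xi)$ is onto.
\end{proposition}
\begin{proof}
By \cite[Corollary 2.4 and Proposition 2.7]{sz17}, the group $P=\Pic\ol X$ is free of finite rank, and pull-back identifies $\Br(\ol X)$ with $\Br(\ol B)$. (Both facts are clear if $\dim B=1$.) Translations act trivially on $\Br(\ol B)$, because $B(\ol k)$ is divisible and each $\Br(\ol B)[n]$ is finite. Hence $G_M$ and every $s_\xi(\Gamma)$ have the same invariants in $\Br(\ol X)$, namely $\Br(\ol B)^\Gamma$. This group is finite by \cite[Theorem 1.1]{sz08}. As $\HH^1(G_M,P)$ is finite, so is $\BB(X,M)$.

Choose $\Omega_1$ so that $\Gamma_{\Omega_1}$ acts trivially on $M$ and $P$, and so that the finite image of $d$ is inflated from $\HH^2(G',P)$, where $G'=M\rtimes\Gal(\Omega_1/k)$. If $\xi$ is surjective over $\Omega_1$, then $s_\xi$ induces a surjection $\Gamma\to G'$. Its kernel has no non-zero continuous homomorphism to $P$. By inflation-restriction, the map $\HH^i(G',P)\to\HH^i(\Gamma,\Pic\ol{X_\xi})$ is bijective for $i=1$ and injective for $i=2$.

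Let $\alpha\in\Br(X_\xi)/\Br_0(X_\xi)$ have image $\ol\alpha$ in $\Br(\ol X)^{G_M}$. Then $s_\xi^*d(\ol\alpha)=0$, so $d(\ol\alpha)=0$ by the case $i=2$. Thus $\ol\alpha$ lifts to some $a\in\BB(X,M)$. The difference $\alpha-a_\xi$ lies in $\HH^1(\Gamma,\Pic\ol{X_\xi})$, and so comes from $\HH^1(G_M,P)$ by the case $i=1$.
\end{proof}

An element $a\in\BB(X,M)$ comes from $\Br([X/M])$ only if $\partial a=0$. We now show that this obstruction disappears on taking a fourth difference. For $n>0$ put
$$
Z_n=\prod_{\emptyset\neq I\subset\{1,\ldots,n\}}X,
$$
and let $(m_1,\ldots,m_n)\in M^n$ act on the factor indexed by $I$ through $m_I=\sum_{i\in I}m_i$. Projection to this factor, together with $(m_i)\mapsto m_I$, is a morphism of pairs $p_I\colon(Z_n,M^n)\to(X,M)$.

\begin{proposition}\label{fourth}
For every $a\in\BB(X,M)$, the element
$$
\sum_{\emptyset\neq J\subset\{1,2,3,4\}}(-1)^{\#J}p_J^*a\ \in\ \BB(Z_4,M^4)
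$$
is the image of a class $b(a)\in\Br([Z_4/M^4])$.
\end{proposition}
\begin{proof}
We also write $p_J$ for the induced map $G_{M^4}\to G_M$, and here we allow $J=\emptyset$. Let $\epsilon_i$ be the endomorphism of $G_{M^4}$ that replaces $m_i$ by $0$. These are commuting idempotents, so $\Delta=\prod_{i=1}^4(1-\epsilon_i^*)$ is an idempotent operator on cohomology. We have
$$
\Delta\bigl(p_{\{1,2,3,4\}}^*\partial a\bigr)=\sum_{J\subset\{1,2,3,4\}}(-1)^{\#J}p_J^*\partial a.
$$
The term with $J=\emptyset$ comes from $\HH^3(\Gamma,\ol k^*)=0$. By \eqref{seq1}, it remains to prove that $\Delta$ kills $\HH^3(G_{M^4},\ol k^*)$.

Let $C_\bullet$ be the normalised bar complex computing the integral homology of $M$, so that $C_0=\Z$. By the Eilenberg--Zilber theorem, $\HH^q(M^4,\ol k^*)$ is computed by $\Hom(C_\bullet^{\otimes4},\ol k^*)$. The map $\epsilon_i$ projects the $i$-th tensor factor onto $C_0$. Hence $\Delta$ is induced by the projection onto $(C_{\geq1})^{\otimes4}$, which is zero in degrees below $4$. Thus $\Delta$ kills $\HH^p(\Gamma,\HH^q(M^4,\ol k^*))$ for $q\leq3$. By the Hochschild--Serre spectral sequence, $\Delta$ is nilpotent on $\HH^3(G_{M^4},\ol k^*)$. Being idempotent, it is zero there.
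\end{proof}

\section{The Hasse principle and ranks of twists}

In this section we prove the following unconditional statement, and deduce Theorem \ref{intro_hasse}.

\begin{theorem}\label{unobstructed}
Let $B$ be an abelian variety of positive dimension over $k$, and let $\Omega_0$ be a finite extension of $k(M)$. There are infinitely many $\xi\in\HH^1(k,M)$ that are surjective over $\Omega_0$ and satisfy $X_\xi(\A_k)^{\Br}\neq\emptyset$.
\end{theorem}

Two lemmas are needed. For each place $v$ we fix an embedding $\ol k\to\ol k_v$, with decomposition group $\Gamma_v$. Let $N$ be a finite $\Gamma$-module killed by $2$. By a \emph{level} we mean a pair $(S,\Omega)$, where $\Omega/k$ is a finite Galois extension containing $k(N)$, and $S$ is a finite set of places of $k$ containing those that divide $2\infty$ or ramify in $\Omega$. Levels are ordered by inclusion. A cocycle $\xi\colon\Gamma\to N$ is \emph{admissible} for $(S,\Omega)$ if
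\begin{itemize}
\item[(a)] its class is trivial at every $v\in S$;
\item[(b)] each $v\notin S$ at which it ramifies splits completely in $\Omega$, and for such $v$ the group $\xi(\Gamma_v)$ has order $2$.
\end{itemize}
The image of an admissible cocycle in a quotient of $N$ is admissible.

\begin{lemma}\label{cyclic}
For every level $(S,\Omega)$, there is an admissible cocycle $\Gamma\to N$ that is surjective over $\Omega$.
\end{lemma}
\begin{proof}
Let $G=\Gal(\Omega/k)$. We may assume that $N=\F_2[G]^m$. By Shapiro's lemma, a class in $\HH^1(k,N)$ is given by $\beta_1,\ldots,\beta_m\in\Omega^*/\Omega^{*2}$, and its restriction to $\Gamma_\Omega$ consists of the Kummer characters of the conjugates $\sigma\beta_j$.

Fix a $G$-stable modulus $\mathfrak m$ of $\Omega$, supported above $S$, such that elements congruent to $1$ modulo $\mathfrak m$ are squares at all places above $S$. Call $\pi\in\mathscr O_\Omega$ \emph{good} if $\pi\equiv1\bmod\mathfrak m$ and $\pi$ generates a prime ideal lying over a place outside $S$ that splits completely in $\Omega$. Conjugates of good elements are good. Every ray class contains infinitely many primes of degree one, so there are infinitely many good primes with prescribed non-zero residues at finitely many primes not above $S$. For coprime good elements, Hilbert reciprocity gives $(\pi/\pi')=(\pi'/\pi)$ for the quadratic residue symbol. Put $s_\pi(\sigma)=(\sigma\pi/\pi)$ for $1\neq\sigma\in G$. Then
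$$
s_\pi(\sigma^{-1})=(\pi/\sigma\pi)=s_\pi(\sigma).
$$

We will take each $\beta_j$ to be a product of two good elements, all $2m$ of these lying over distinct places of $k$, in such a way that
\begin{equation}\label{squares}
(\sigma\beta_l/\pi)=1\quad\text{for each prime }\pi\mid\beta_j\text{ and each }(\sigma,l)\neq(1,j).
\end{equation}
This suffices. The $\sigma\beta_j$ are independent modulo squares, which gives surjectivity, and (a) holds by the choice of $\mathfrak m$. Ramification occurs only below the primes $\pi\mid\beta_j$. At such a prime $\beta_j$ is the only non-square among the $\sigma\beta_l$, which gives (b).

Suppose $\beta_1,\ldots,\beta_{j-1}$ have been chosen. Choose good elements $\pi_1,\pi_2,\ldots$ successively, each over a new place of $k$, such that $\pi_t$ is congruent to $1$ modulo all conjugates of $\beta_1,\ldots,\beta_{j-1}$ and
$$
(\pi_t/\sigma\pi_u)=s_{\pi_u}(\sigma)\quad\text{for all }u<t\text{ and }\sigma\neq1.
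$$
There are $u<t$ for which $s_{\pi_u}$ and $s_{\pi_t}$ are the same function $s$. Set $\beta_j=\pi_u\pi_t$. For $\sigma\neq1$ we find
\begin{align*}
(\sigma\beta_j/\pi_u)&=s(\sigma)\,(\pi_t/\sigma^{-1}\pi_u)=s(\sigma)s(\sigma^{-1})=1,\\
(\sigma\beta_j/\pi_t)&=(\pi_t/\sigma\pi_u)\,s(\sigma)=1.
\end{align*}
The cases of \eqref{squares} involving $\beta_j$ and an earlier $\beta_l$ follow from the congruences and reciprocity.
\end{proof}

Let $N$ act on $Z$ as in the previous section, and fix a point $z_0\in Z(k)$ and a finite set $F\subset Z(\ol k)$. For admissible $\xi$, we call an adelic point $(z_v)$ of $Z_\xi$ \emph{standard} if
\begin{itemize}
\item[(a$'$)] for $v\in S$ we have $z_v=n_vz_0$, where $n_v\in N$ satisfies $\xi(\sigma)=n_v-\sigma(n_v)$ on $\Gamma_v$;
\item[(b$'$)] for $v\notin S$ at which $\xi$ ramifies, we have $z_v\in F$.
\end{itemize}

\begin{lemma}\label{standard}
Let $b\in\Br([Z/N])$. For every sufficiently large level, every admissible $\xi$ and every standard point $z\in Z_\xi(\A_k)$, the Brauer--Manin pairing $\langle z,b_\xi\rangle$ is zero.
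\end{lemma}
\begin{proof}
After subtracting a constant class, we may assume that $b$ vanishes at $z_0$. We will show that every local invariant is zero.

For $S$ large, $Z$, $N$, the action and the class $b$ extend over the ring of $S$-integers, with $Z$ projective and $N$ finite \'etale. Take $\Omega$ so large that $F\subset Z(\Omega)$. A point $x\in F$ and a non-zero $t\in N$ fixing $x$ define a morphism
$$
j_{x,t}\colon[\Spec\Omega/\langle t\rangle]\to[Z/N].
$$
Over $\ol k$, the Brauer group of the source is $\HH^2(\Z/2\Z,\ol k^*)=0$. There are finitely many pairs $(x,t)$, so for $\Omega$ large all the classes $j_{x,t}^*b$ vanish.

Consider the morphism $\Spec k_v\to[Z/N]$ given by $z_v$. For $v\in S$, the element $n_v$ identifies it with the one given by $z_0$, so $b_\xi(z_v)=0$. If $v\notin S$ and $\xi$ is unramified at $v$, then the morphism extends to $\mathscr O_v$ by properness, so $b_\xi(z_v)\in\Br(\mathscr O_v)=0$. At the remaining places we have $\Omega\subset k_v$ and $\xi(\Gamma_v)=\langle t\rangle$. The point $x=z_v\in F$ is $k_v$-rational on both $Z$ and $Z_\xi$, so it is fixed by $t$. The morphism then factors through $j_{x,t}$, and again $b_\xi(z_v)=0$.
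\end{proof}

We will also use Folkman's finite unions theorem \cite[Section 3.4]{grs}. It says that for every $q$ there is an $n$ with the following property: if the non-empty subsets of $\{1,\ldots,n\}$ are coloured with $q$ colours, then there are four pairwise disjoint non-empty subsets whose fifteen non-empty unions all have the same colour.

\begin{proof}[Proof of Theorem \ref{unobstructed}]
It is enough to find one class, since $\Omega_0$ can be enlarged to kill any finite set of classes.

Fix $x_0\in X(k)$, and let $F\subset X^\circ(\ol k)$ be the image of $B[4]\setminus B[2]$. Every $t\in M$ fixes a point of $F$, because $2Q=t$ implies $t+Q=-Q$. On each $Z_n$ we use the base point $(x_0,\ldots,x_0)$ and the finite set $F\times\cdots\times F$.

Write $\BB=\BB(X,M)$. Choose a level $(S,\Omega)$ such that $\Omega$ contains $\Omega_0$, $k(B[4])$ and the field $\Omega_1$ of Proposition \ref{specialisation}, such that $S$ contains the places of bad reduction of $B$, and such that Lemma \ref{standard} applies on $Z_4$ to the finitely many classes $b(a)$ with $a\in\BB$. Let $n$ be given by Folkman's theorem for $\#\BB$ colours. By Lemma \ref{cyclic}, there is an admissible cocycle $\xi=(\xi_1,\ldots,\xi_n)$ with values in $M^n$ that is surjective over $\Omega$. For $I\neq\emptyset$, the sum $\xi_I=\sum_{i\in I}\xi_i$ is then surjective over $\Omega$ as well.

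The variety $(Z_n)_\xi=\prod_IX_{\xi_I}$ has a standard adelic point. At $v\in S$ we use (a$'$). At a place $v\notin S$ where $\xi$ ramifies, each $\xi_I(\Gamma_v)$ has order at most $2$, so it fixes a point of $F\subset X(k_v)$, and that point lies in $X_{\xi_I}(k_v)$. At any other place, $Y_{\xi_I}^1$ extends to a torsor under an abelian scheme over $\mathscr O_v$. It has a $k_v$-point by Lang's theorem and Hensel's lemma, and so does $X_{\xi_I}$ by Lemma \ref{partition}.

Fix such a point $(x_I)_I$, with $x_I\in X_{\xi_I}(\A_k)$, and colour $I$ by the homomorphism
$$
f_I\colon\BB\to\Q/\Z,\qquad a\mapsto\langle x_I,a_{\xi_I}\rangle.
$$
We obtain disjoint sets $I_1,\ldots,I_4$ such that the unions $I_J=\bigcup_{j\in J}I_j$, for $J\neq\emptyset$, all have the same colour $f$. The cocycle $\eta=(\xi_{I_1},\ldots,\xi_{I_4})$ is admissible, and $z=(x_{I_J})_J$ is a standard point of $(Z_4)_\eta=\prod_JX_{\xi_{I_J}}$. By Lemma \ref{standard} and Proposition \ref{fourth},
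$$
0=\langle z,b(a)_\eta\rangle=\sum_{J\neq\emptyset}(-1)^{\#J}f_{I_J}(a)=-f(a)
$$
for all $a\in\BB$. So $f_{I_1}=0$. By Proposition \ref{specialisation}, the point $x_{I_1}$ is orthogonal to the whole Brauer group of $X_{\xi_{I_1}}$.
\end{proof}

\begin{corollary}\label{hasse_cor}
Suppose that only finitely many quadratic twists of $A$ have rank at least $er$. Then for infinitely many $\xi$, the variety $\Km(A^r,\xi)$ has non-empty Brauer--Manin set and no $k$-point.
\end{corollary}
\begin{proof}
Let $\Sigma$ be the set of these twists, and take $\Omega$ from Proposition \ref{criterion}. Every $\xi$ that is surjective over $\Omega$ has $C(\xi)=\emptyset$, hence $X_\xi(k)=\emptyset$. Now apply Theorem \ref{unobstructed}.
\end{proof}

\section{Zariski density and ranks of twists}

We first show that one extra elliptic factor can remove finitely many unwanted twists from a Kummer variety. The last sentence of the lemma is for use in Section \ref{real_section}.

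\begin{lemma}\label{exclude}
Let $\Sigma\subset\HH^1(k,\mu_2)$ be finite, and let $c_0\notin\Sigma$. There are an elliptic curve $E$ over $k$ and a class $\eta\in\HH^1(k,E[2])$ with $c_0\in C(\eta)$ and $C(\eta)\cap\Sigma=\emptyset$. If $k=\Q$, we can also arrange that $E^{c_0}(\Q)$ is infinite and that $\eta$ is trivial over $\R$.
\end{lemma}
\begin{proof}
By twisting $E$, we reduce to $c_0=1$. For $c\in\Sigma$, choose distinct odd finite places $v_c$ such that $c$ is the class of a non-square unit at $v_c$. Let $g\in\mathscr O_k[x]$ be a monic separable quartic that reduces modulo each $v_c$ to the square of an irreducible quadratic. Let $D$ be the genus one curve $y^2=g(x)$, with Jacobian $E$. The four points with $y=0$ form a torsor under $E[2]$. If $\eta$ is its class, then $Y_\eta^c$ is the curve $cy^2=g(x)$.

The two points at infinity of $D$ are rational, so $1\in C(\eta)$. For $c\in\Sigma$, the value $g(x)$ is a non-zero square for every $x\in k_{v_c}$, integral or not. Hence $Y_\eta^c(k_{v_c})=\emptyset$, and $c\notin C(\eta)$.

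Now let $k=\Q$. Fix a monic separable quartic $g_0\in\Z[x]$ such that the difference of the points at infinity of $y^2=g_0(x)$ has infinite order; every elliptic curve of positive rank has such a model. The orders of its reductions tend to infinity. So there are odd primes $\ell,\ell'$, distinct from the $v_c$ and not dividing the discriminant of $g_0$, at which these orders differ. We impose $g\equiv g_0\bmod\ell\ell'$. Since $E(\Q)_{\rm tors}$ injects into the reduction at odd primes of good reduction, the corresponding point of $E(\Q)$ has infinite order. Finally, we may take $g(0)<0$ without disturbing the congruences. Then $g$ has a real root, so $\eta$ is trivial over $\R$.
\end{proof}

\begin{theorem}\label{zariski}
Suppose that $A(k)[2]\neq0$, and that only finitely many quadratic twists of $A$ have rank at least $r$. Then there are elliptic curves $E,E'$ and a class $\zeta$ such that the set of $k$-points of $\Km(A^r\times E\times E',\zeta)$ is non-empty and not Zariski dense.
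\end{theorem}
\begin{proof}
Let $s$ be the largest integer such that infinitely many twists have rank at least $s$, so that $0\leq s<r$. Let $A^{c_0}$ be one of these twists. By \eqref{dimension}, $W_{c_0}(A)$ has a subspace $V$ of dimension $s+1$. Choose $\xi=(\xi_1,\ldots,\xi_r)$ whose components span $V$. Then
$$
C(\xi)=\{c:V\subset W_c(A)\}.
$$
By Lemma \ref{moving}, all but finitely many $c\in C(\xi)$ give twists of rank at least $s+1$. By the choice of $s$, the set $C(\xi)$ is finite.

Take $E$ and $\eta$ from Lemma \ref{exclude}, with $\Sigma=C(\xi)\setminus\{c_0\}$. Mazur and Rubin \cite[Theorem 1.1]{mr} proved that over every number field some elliptic curve has trivial Mordell--Weil group. We may therefore choose $E'$ with $(E')^{c_0}(k)=0$. Put $B=A^r\times E\times E'$ and $\zeta=(\xi,\eta,0)$. Then $C(\zeta)=\{c_0\}$. By Lemma \ref{partition}, $X_\zeta$ has a $k$-point, and all of $X_\zeta^\circ(k)$ comes from $Y_\zeta^{c_0}\cong B^{c_0}$. The $k$-points of $B^{c_0}$ are not Zariski dense.
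\end{proof}

For arbitrary $A$ we replace $\pm1$ by a larger group of exponent $2$.

\begin{theorem}\label{zariski_general}
Let $A$ be an abelian variety of positive dimension over $k$ whose quadratic twists have bounded rank. Then \textup{(Z)} fails for some smooth, projective, geometrically simply connected variety of Kodaira dimension $0$ over $k$.
\end{theorem}
\begin{proof}
Let $B=A^r$, where $r\geq2$ exceeds all the ranks. By Proposition \ref{criterion}, there is a finite Galois extension $\Omega/k$ containing $k(M)$ such that $C(\xi)=\emptyset$ whenever $\xi$ is surjective over $\Omega$. Choose an elliptic curve $E$ over $\Omega$ with $E(\Omega)=0$, again by \cite{mr}. A non-trivial character $\lambda\colon M_\Omega\to\mu_2$ corresponds to a homomorphism $M\to\Res_{\Omega/k}\mu_2$, and thus to an action of $M$ on $\Res_{\Omega/k}E$. Let $R$ be the product of these abelian varieties with $M$-action, one for each $\lambda$. Let $M\times\mu_2$ act on $B\times R$ by
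$$
(m,\varepsilon)(x,y)=(m+\varepsilon x,\,m\cdot y),
$$
and let $Z$ be a projective resolution of the quotient. By the Lang--Nishimura lemma, $Z(k)\neq\emptyset$.

Outside a proper closed subset, a $k$-point of $Z$ lifts to the twist of $B\times R$ by some pair $(\xi,c)$. This twist is
$$
Y_\xi^c\times\prod_\lambda\Res_{\Omega/k}\bigl(E^{\lambda\circ\xi}\bigr).
$$
As $c\in C(\xi)$, the class $\xi$ is not surjective over $\Omega$. So some $\lambda\circ\xi$ is trivial on $\Gamma_\Omega$, and the coordinate indexed by $\lambda$ is zero. Hence $Z(k)$ is not Zariski dense.

We check the geometric properties over $\C$. A non-trivial stabiliser is generated by an involution $(m,-1)$, which has at least $\dim B\geq2$ eigenvalues $-1$ on the tangent space. Thus the quotient map is \'etale in codimension one, and the quotient has canonical singularities by the Reid--Tai criterion \cite[Theorem 3.21]{kollar_book}. It follows that $Z$ has Kodaira dimension $0$.

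Let $\Lambda_B$ and $\Lambda_R$ be the period lattices. The quotient is the orbit space of the group $\widetilde G$ of affine maps
$$
(x,y)\mapsto(u+\varepsilon x,\,u\cdot y+l),\qquad u\in\tfrac12\Lambda_B,\quad l\in\Lambda_R,\quad\varepsilon=\pm1.
$$
Write $\rho_{u,l}$ for this map when $\varepsilon=-1$. If $u\cdot l=-l$, then $\rho_{u,l}$ fixes $(u/2,l/2)$, and $\rho_{u,l}\rho_{u,0}$ is translation by $(0,l)$. Such $l$ generate $\Lambda_R$, since $R$ is a product of elliptic curves on each of which $M$ acts by a non-trivial character. These translations and the $\rho_{u,0}$ generate $\widetilde G$. So $\widetilde G$ is generated by elements with fixed points, and the orbit space is simply connected by \cite{armstrong}. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{kollar}.
\end{proof}

\section{Real density and ranks of twists}\label{real_section}

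In this section $k=\Q$, and we identify quadratic characters with squarefree integers. The next lemma is what allows (R) to pass between positive and negative twists.

\begin{lemma}\label{connected}
If $\xi$ is trivial over $\R$, then $X_\xi(\R)$ is connected.
\end{lemma}
\begin{proof}
We may take $\xi=0$. The map $X(\R)\to(B/\mu_2)(\R)$ is a surjection of compact spaces whose fibres are points or real projective spaces. Its target is the image of $B^+\cup B^-$, where $B^{\pm}=\{x\in B(\C):\ol x=\pm x\}$. It is therefore enough to show that this union is connected.

Write $B(\C)=\operatorname{Lie}(B_\C)/\Lambda$. Let $x\in B^\varepsilon$ have lift $w$. Then $w=u+l/2$, where $u=(w+\varepsilon\ol w)/2$ and $l=w-\varepsilon\ol w\in\Lambda$. We have $\ol u=\varepsilon u$ and $\ol l=-\varepsilon l$. For $0\leq t\leq1$, the path $tu+l/2$ joins $l/2$ to $x$ inside $B^\varepsilon$, and the path $tl/2$ joins $0$ to $l/2$ inside $B^{-\varepsilon}$.
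\end{proof}

\begin{theorem}\label{real}
Let $A$ be an abelian variety over $\Q$ with a rational point $T$ of order $2$ on the identity component of $A(\R)$, and suppose that some quadratic twist of $A$ has Zariski dense rational points. Let $r>0$. If $\Km(A^r\times E,\zeta)$ satisfies \textup{(R)} for all elliptic curves $E$ and all $\zeta$, then infinitely many quadratic twists of $A$ have rank at least $r$.
\end{theorem}
\begin{proof}
Let $\mathscr D$ be the set of $c$ for which $A^c(\Q)$ is Zariski dense, and let $W_c^0\subset W_c(A)$ consist of the classes that are trivial over $\R$. We claim: if $c_0\in\mathscr D$ and $V\subset W_{c_0}^0$ has dimension at most $r$, then $V\subset W_c^0$ for infinitely many $c\in\mathscr D$ of sign opposite to that of $c_0$.

To see this, let $\Sigma$ be a finite set of classes of that opposite sign, and take $E$ and $\eta$ from Lemma \ref{exclude}. Put $B=A^r\times E$ and $\zeta=(\xi_1,\ldots,\xi_r,\eta)$, where the $\xi_i$ span $V$. Since $Y_\zeta^{c_0}\cong B^{c_0}$, the set $X_\zeta(\Q)$ is Zariski dense. By Lemma \ref{connected} and (R), it is dense in $X_\zeta(\R)$.

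The points of $X_\zeta^\circ(\R)$ that lift to $Y_\zeta^{-c_0}(\R)$ form an open set $U$, which is non-empty because $\zeta$ is trivial over $\R$. A rational point of $U$ lifts to some $y\in Y_\zeta^c(\Q)$ with $cc_0<0$. Then $c\in C(\zeta)$, so $V\subset W_c^0$ and $c\notin\Sigma$. Choose an isogeny from $A$ to a product of $\Q$-simple abelian varieties $A_j$. The first coordinate of $2y$ gives a point of each $A_j^c(\Q)$. By Northcott's theorem, $A_j$ has only finitely many torsion points of degree at most $2$. By choosing our point of $U$ outside a proper Zariski closed subset, we thus ensure that every $A_j^c(\Q)$ is infinite. Then $c\in\mathscr D$, and the claim is proved.

Applying the claim once or twice, we obtain infinitely many \emph{positive} $c\in\mathscr D$ with $V\subset W_c^0$. For these we have $\delta_c(T)\in W_c^0$, since $T\in2A(\R)$. By Lemma \ref{moving}, all but finitely many of them satisfy
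$$
\dim W_c^0>\dim V\qquad\text{and}\qquad\rank A^c(\Q)\geq\dim V.
$$
Starting from $V=0$, the first inequality lets us raise $\dim V$ step by step to $r$. The second then gives the theorem.
\end{proof}

\begin{corollary}\label{real_cor}
Suppose that all Kummer varieties of $2$-coverings of products of elliptic curves over $\Q$ satisfy \textup{(R)}. If $A$ is an elliptic curve over $\Q$ with $A(\Q)[2]\neq0$, then the ranks of its quadratic twists are unbounded.
\end{corollary}
\begin{proof}
Write $A$ as $y^2=x(x^2+ax+b)$. If $b<0$, we pass to the isogenous curve $y^2=x(x^2-2ax+a^2-4b)$, so we may assume $b>0$. After twisting by $-1$ if necessary, we have $a\geq0$. Then $0$ is the largest real root of the cubic, so $(0,0)$ lies on the identity component of $A(\R)$. Each $x\in\Q$ gives a rational point on some twist, and by Northcott's theorem only finitely many of these points are torsion. Hence Theorem \ref{real} applies for every $r$.
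\end{proof}

\begin{thebibliography}{99}

\bibitem{armstrong}
M.A. Armstrong.
\newblock The fundamental group of the orbit space of a discontinuous group.
\newblock {\em Proc. Cambridge Philos. Soc.}, 64:299--301, 1968.

\bibitem{cts}
J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov.
\newblock Hasse principles from BSD for small Selmer corank.
\newblock Preprint, 2026. \texttt{arXiv:2612.02859}.

\bibitem{ctssd}
J.-L. Colliot-Th\'el\`ene, A.N. Skorobogatov, and P.~Swinnerton-Dyer.
\newblock Double fibres and double covers: paucity of rational points.
\newblock {\em Acta Arith.}, 79:113--135, 1997.

\bibitem{demeio}
J.L. Demeio.
\newblock Solvable descent and the Grunwald problem for solvable groups.
\newblock Preprint, 2026. \texttt{arXiv:2604.18099}.

\bibitem{grs}
R.L. Graham, B.L. Rothschild, and J.H. Spencer.
\newblock {\em Ramsey theory}.
\newblock Wiley, 2nd edition, 1990.

\bibitem{harari}
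D.~Harari.
\newblock Fl\`eches de sp\'ecialisations en cohomologie \'etale et applications arithm\'etiques.
\newblock {\em Bull. Soc. Math. France}, 125:143--166, 1997.

\bibitem{harpaz}
Y.~Harpaz.
\newblock Second descent and rational points on Kummer varieties.
\newblock {\em Proc. Lond. Math. Soc.}, 118:606--648, 2019.

\bibitem{hs}
Y.~Harpaz and A.N. Skorobogatov.
\newblock Hasse principle for Kummer varieties.
\newblock {\em Algebra Number Theory}, 10:813--841, 2016.

\bibitem{hp}
D.~Holmes and R.~Pannekoek.
\newblock The Brauer--Manin obstruction on Kummer varieties and ranks of twists of abelian varieties.
\newblock {\em Bull. Lond. Math. Soc.}, 47:565--574, 2015. Numbering as in \texttt{arXiv:1404.3641}.

\bibitem{kollar}
J.~Koll\'ar.
\newblock Shafarevich maps and plurigenera of algebraic varieties.
\newblock {\em Invent. Math.}, 113:177--215, 1993.

\bibitem{kollar_book}
J.~Koll\'ar.
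\newblock {\em Singularities of the minimal model program}.
\newblock Cambridge University Press, 2013.

\bibitem{mazur}
B.~Mazur.
\newblock The topology of rational points.
\newblock {\em Experiment. Math.}, 1:35--45, 1992.

\bibitem{mr}
B.~Mazur and K.~Rubin.
\newblock Ranks of twists of elliptic curves and Hilbert's tenth problem.
\newblock {\em Invent. Math.}, 181:541--575, 2010.

\bibitem{morgan}
A.~Morgan.
\newblock Hasse principle for Kummer varieties in the case of generic $2$-torsion.
\newblock \texttt{arXiv:2309.02374}.

\bibitem{nsw}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer, 2nd edition, 2008.

\bibitem{ppvw}
J.~Park, B.~Poonen, J.~Voight, and M.M. Wood.
\newblock A heuristic for boundedness of ranks of elliptic curves.
\newblock {\em J. Eur. Math. Soc.}, 21:2859--2903, 2019.

\bibitem{serre}
J.-P. Serre.
\newblock {\em Topics in Galois theory}.
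\newblock A K Peters, 2nd edition, 2008.

\bibitem{ssd}
A.N. Skorobogatov and P.~Swinnerton-Dyer.
\newblock $2$-descent on elliptic curves and rational points on certain Kummer surfaces.
\newblock {\em Adv. Math.}, 198:448--483, 2005.

\bibitem{sz08}
A.N. Skorobogatov and Yu.G. Zarhin.
\newblock A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces.
\newblock {\em J. Algebraic Geom.}, 17:481--502, 2008.

\bibitem{sz17}
A.N. Skorobogatov and Yu.G. Zarhin.
\newblock Kummer varieties and their Brauer groups.
\newblock {\em Pure Appl. Math. Q.}, 13:337--368, 2017. Numbering as in \texttt{arXiv:1612.05993}.

\end{thebibliography}

\end{document}
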